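\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ot}{\otimes}
\newcommand{\fie}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rv}{R^{\vee}}
\newcommand{\Nv}{N^{\vee}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\ydH}{\YD{H}}
\newcommand{\sw}[1]{_{(#1)}}
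\newcommand{\sws}[1]{_{\langle#1\rangle}}
\newcommand{\swe}[1]{_{[#1]}}

\title[Rational Yetter-Drinfeld modules]{Rational Yetter-Drinfeld modules over arbitrary dual pairs of braided Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-degenerate pairing of Hopf algebras $\Rv$ and $R$ in $\ydH$ induces a braided monoidal isomorphism between the categories of rational Yetter-Drinfeld modules over their bosonizations. No grading, finiteness, continuity or faithfulness is assumed, and the antipodes of $R$ and $\Rv$ need not be bijective. In an arbitrary braided category we obtain an isomorphism of categories with a lax monoidal structure. We determine when this structure is invertible, and show by an example that it can fail to be. As an application we decide when the reflection of a Nichols algebra of an arbitrary Yetter-Drinfeld module is a Nichols algebra.
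\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\fie$ and a Hopf algebra $H$ over $\fie$ whose antipode is bijective. Suppose that $R$ and $\Rv$ are Hopf algebras in the braided category $\ydH$, and that $\langle\;,\;\rangle:\Rv\ot R\to\fie$ is a non-degenerate Hopf pairing in this category. Heckenberger and Schneider \cite[Thm.\,7.1]{HS13} constructed a braided monoidal isomorphism
\begin{align}\label{intro1}
(\Omega,\omega):\YD{R\#H}_{\rat}\to\YD{\Rv\#H}_{\rat}
\end{align}
between the categories of rational Yetter-Drinfeld modules, and used it to explain the reflections of Nichols algebras found in \cite{AHS10}. Their theorem has four further hypotheses.
\begin{enumerate}
\item[(a)] $R$ and $\Rv$ are unions of finite-dimensional subobjects in $\ydH$.
\item[(b)] Both comultiplications are continuous in the weak topologies.
\item[(c)] The antipodes of $R$ and $\Rv$ are bijective.
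\item[(d)] A certain category of rational relative Yetter-Drinfeld modules is faithful over $\Rv\#H$.
\end{enumerate}
Our main result, Theorem \ref{theor:main}, is that \eqref{intro1} exists for \emph{every} non-degenerate Hopf pairing. Rationality over $R$ is defined by means of the pairing composed with the braiding; under (a) this is the notion of \cite{HS13}. Conditions (a) and (c) are true restrictions, see Examples \ref{exa:wreath} and \ref{exa:antipode}. Without (c) the usual formula for the inverse braiding is not available, and it is part of the theorem that the two categories in \eqref{intro1} are braided at all.

The isomorphism has been obtained since in several other settings. Barvels, Lentner and Schweigert \cite{BLS15} allow any braided category, but require an inverse copairing and invertible antipodes; in $\ydH$ this forces finite dimension. The book \cite[Thm.\,12.3.2]{HS20} treats graded Hopf algebras in $\ydH$ with finite-dimensional components. Li and Liu \cite{LL26} extended this to a coquasi-Hopf algebra $H$, and Li \cite{Li26} to graded pairs in the ind-completion of an abelian rigid braided category. In each of these results there is a copairing, either globally or in each degree. We do not use a copairing.

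The proof has two parts. The first is formal and works for bialgebras $A$, $B$ with a non-degenerate pairing in any braided category. We regard a rational module as an object with a left coaction of $B$ and a right coaction of $A$. The Yetter-Drinfeld conditions over $A$ and over $B$ then turn out to be transposes of one equation, a form of the relation for modules over a double considered by Bespalov \cite{Bes97}. By Theorem \ref{theor:formal}, $\Omega$ is always an isomorphism of categories, and $\omega$ is a lax monoidal structure which is invertible exactly when the prebraiding of rational modules is. The description of $\omega$ as a quotient of two braidings comes from \cite{BLS15,HS20}.

The second part is Theorem \ref{theor:invertible}. It says that for Hopf algebras $\omega$ is invertible as soon as the ambient category is abelian and has a faithful exact monoidal functor to a locally finite monoidal category. This covers $\ydH$, its coquasi-Hopf version, and the ind-completions of all braided tensor categories in the sense of \cite{EGNO15}. Here we adapt Skryabin's argument \cite{Skr06} for the injectivity of the antipode of a weakly finite Hopf algebra. Chao, Dai and Xu \cite[Prop.\,2.6, Lemma\,3.2]{CDX26} recently carried that argument over to $\ydH$, and proved that the prebraiding is invertible on locally finite Yetter-Drinfeld modules over any ordinary Hopf algebra. Their lemma gives our invertibility statement for $H=\fie$. It does not apply in general, since rational modules need not be locally finite over $R\#H$.

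One may hope that $\omega$ is invertible for dual pairs of Hopf algebras in every braided category. Theorem \ref{theor:counter} shows that this is false, even in a symmetric category. Finally, in Theorem \ref{theor:Nichols} we extend the reflection theorem \cite[Thm.\,8.9]{HS13} to irreducible modules of arbitrary dimension, and give a necessary and sufficient condition for it to hold without semisimplicity.

Monoidal categories are treated as strict, with unit object $I$, and the identity of an object $X$ is also written $X$. The structure maps of a bialgebra are $\mu,\eta,\Delta,\eps$, and an antipode is denoted by $S$. A \emph{prebraiding} satisfies all axioms of a braiding except invertibility. Numbered references to \cite{HS13} follow the arXiv version.

\section{Preliminaries on Yetter-Drinfeld modules in braided categories}

Let $\cC$ be a braided monoidal category with braiding $c$. Naturality of $c$ and the rules
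\[
c_{X\ot Y,Z}=(c_{X,Z}\ot Y)(X\ot c_{Y,Z}),\qquad c_{X,Y\ot Z}=(Y\ot c_{X,Z})(c_{X,Y}\ot Z)
\]
will be used without comment.

Let $B$ be a bialgebra in $\cC$. A \emph{Yetter-Drinfeld module} over $B$ is an object $X$ with a left action $\lambda:B\ot X\to X$ and a left coaction $\delta:X\to B\ot X$ such that
\begin{multline}\label{YD}
(\mu\ot X)(B\ot c_{X,B})(\delta\lambda\ot B)(B\ot c_{B,X})(\Delta\ot X)\\
=(\mu\ot\lambda)(B\ot c_{B,B}\ot X)(\Delta\ot\delta).
\end{multline}
By \cite[Sect.\,3]{Bes97} these objects form a monoidal category $\YD{B}(\cC)$, where
\begin{align*}
\lambda_{X\ot Y}&=(\lambda_X\ot\lambda_Y)(B\ot c_{B,X}\ot Y)(\Delta\ot X\ot Y),\\
\delta_{X\ot Y}&=(\mu\ot X\ot Y)(B\ot c_{X,B}\ot Y)(\delta_X\ot\delta_Y).
\end{align*}
It has the prebraiding
\[
c^B_{X,Y}=(\lambda_Y\ot X)(B\ot c_{X,Y})(\delta_X\ot Y),
\]
which is invertible if $B$ is a Hopf algebra with invertible antipode.

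We shall move either the action or the coaction to the right. Put
\[
\rho=\lambda c_{B,X}^{-1}:X\ot B\to X,\qquad \gamma=c_{X,B}^{-1}\delta:X\to X\ot B.
\]
Composing \eqref{YD} with $c_{B,X}^{-1}$ on the right, respectively with $c_{X,B}^{-1}$ on the left, gives the two equivalent conditions
\begin{align}
(\mu\ot X)(B\ot c_{X,B})(\delta\rho\ot B)(X\ot\Delta)&=(\mu\ot\rho)(c^{-1}_{B,B\ot X}\ot B)(\delta\ot\Delta),\label{YDrho}\\
(X\ot\mu)(\gamma\lambda\ot B)(B\ot c_{B,X})(\Delta\ot X)&=(\lambda\ot\mu)(c^{-1}_{B\ot X,B}\ot B)(\Delta\ot\gamma).\label{YDgamma}
\end{align}
In the same way the formulas for the tensor product become
\begin{align}
\rho_{X\ot Y}&=(\rho_X\ot\rho_Y)(X\ot c_{B,Y}^{-1}\ot B)(X\ot Y\ot\Delta),\label{tensorrho}\\
\gamma_{X\ot Y}&=(X\ot Y\ot\mu)(X\ot c_{Y,B}^{-1}\ot B)(\gamma_X\ot\gamma_Y).\label{tensorgamma}
\end{align}

If $B$ is a Hopf algebra, then $S\mu=\mu(S\ot S)c_{B,B}$ and $\Delta S=c_{B,B}(S\ot S)\Delta$. The morphism $\sigma$ in the next lemma is the square of the antipode of a Yetter-Drinfeld module in the sense of \cite{Bes97}. We include the proof to make clear that $S^{-1}$ is not needed.

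\begin{lemma}\label{lem:sigma}
Let $B$ be a Hopf algebra in $\cC$ and $X\in\YD{B}(\cC)$. Put $\sigma=\lambda(S\ot X)\delta$ and $\tau=\lambda c_{X,B}$. Then
\begin{align}
\lambda(B\ot\sigma)\delta&=\id_X,\label{sigma1}\\
\tau(\sigma\rho\ot S)(X\ot\Delta)&=\sigma\ot\eps,\label{sigma2}\\
\delta\sigma&=c_{X,B}c_{B,X}(S^2\ot\sigma)\delta.\label{sigma3}
\end{align}
\end{lemma}

\begin{proof}
The antipode axiom gives \eqref{sigma1}. Let $\nu=\lambda(S\ot X)$. Then
\[
\nu(\mu\ot X)=\nu(B\ot\nu)(c_{B,B}\ot X),\qquad \nu(B\ot\lambda)(\Delta\ot X)=\eps\ot X.
\]
Apply $\nu$ to \eqref{YD}. The left-hand side becomes
\[
\nu(B\ot\nu)c_{B\ot X,B}(\delta\lambda\ot B)(B\ot c_{B,X})(\Delta\ot X)=\tau(\sigma\rho\ot S)(X\ot\Delta)c_{B,X},
\]
and the right-hand side becomes
\[
\nu\big(B\ot\nu(B\ot\lambda)\big)(c_{B\ot B,B}\ot X)(\Delta\ot\delta)=\eps\ot\sigma=(\sigma\ot\eps)c_{B,X}.
\]
This proves \eqref{sigma2}.

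Next, $\tau(\tau\ot B)=\tau(X\ot\mu c_{B,B})$ and $\mu c_{B,B}(S\ot S^2)\Delta=S\mu(B\ot S)\Delta=\eta\eps$. Hence by \eqref{sigma2},
\begin{align*}
\tau(\sigma\ot S^2)&=\tau\big(\tau(\sigma\rho\ot S)(X\ot\Delta)\ot S^2\big)(X\ot\Delta)\\
&=\tau\big(\sigma\rho\ot\mu c_{B,B}(S\ot S^2)\Delta\big)(X\ot\Delta)=\sigma\rho,
\end{align*}
that is, $\sigma\lambda=\lambda c_{X,B}c_{B,X}(S^2\ot\sigma)$. Reversing all arrows interchanges $\mu$ with $\Delta$, $\lambda$ with $\delta$, and $c_{X,Y}$ with $c_{Y,X}$. It preserves \eqref{YD} and $\sigma$, and it turns the last equation into \eqref{sigma3}.
\end{proof}

\section{Dual pairs of braided bialgebras and rational modules}

Let $A,B$ be objects of $\cC$ and $p:A\ot B\to I$ a morphism. We write $p^{(2)}=p(A\ot p\ot B)$. For $f:X\to B\ot Y$ and $g:X\to Y\ot A$ let
\[
f^\flat=(p\ot Y)(A\ot f):A\ot X\to Y,\qquad g^\sharp=(Y\ot p)(g\ot B):X\ot B\to Y.
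\]

\begin{defin}\label{defin:pair}
A \emph{dual pair} $(A,B,p)$ in $\cC$ consists of bialgebras $A,B$ and a morphism $p:A\ot B\to I$ such that
\begin{align}
p(A\ot\mu)&=p^{(2)}(\Delta\ot B\ot B),& p(A\ot\eta)&=\eps,\label{pair1}\\
p(\mu\ot B)&=p^{(2)}(A\ot A\ot\Delta),& p(\eta\ot B)&=\eps,\label{pair2}
\end{align}
and such that $p$ is \emph{non-degenerate}: the maps $f\mapsto f^\flat$ on $\Hom(X,B\ot Y)$ and $g\mapsto g^\sharp$ on $\Hom(X,Y\ot A)$ are injective for all $X,Y\in\cC$.

A left $A$-module $X$ is \emph{rational} if its action is $\delta^\flat$ for some morphism $\delta:X\to B\ot X$. A left $B$-module $X$ is \emph{rational} if its action is $\gamma^\sharp c_{B,X}$ for some morphism $\gamma:X\to X\ot A$. The full subcategories of Yetter-Drinfeld modules with rational action are denoted by $\YD{A}(\cC)_\rat$ and $\YD{B}(\cC)_\rat$.
\end{defin}

By non-degeneracy, $\delta$ and $\gamma$ are determined by the actions. For vector spaces, non-degeneracy has its usual meaning. Note that
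\begin{align}\label{reverse}
\gamma^\sharp c_{B,X}=(pc_{B,A}\ot X)(B\ot c_{A,X}^{-1}\gamma).
\end{align}
Thus rationality over $B$ is defined like rationality over $A$, with $pc_{B,A}$ in place of $p$.

Fix a dual pair $(A,B,p)$. Since $(p\ot X)c_{X,A\ot B}=X\ot p$ and $(X\ot p)c_{A\ot B,X}=p\ot X$, we have two morphisms $A\ot X\ot B\to X$, natural in $X$, each with two descriptions:
\begin{align}
u_X&=(p\ot X)(A\ot c_{X,B})=(X\ot p)(c_{X,A}^{-1}\ot B),\label{under}\\
o_X&=(X\ot p)(c_{A,X}\ot B)=(p\ot X)(A\ot c_{B,X}^{-1}).\label{over}
\end{align}
Both $p(o_A\ot B)$ and $p(A\ot u_B)$ are equal to $(p\ot p)(A\ot c_{B,A}^{-1}\ot B)$. Hence
\begin{align}\label{adjoint}
p^{(2)}(c_{A,A}\ot B\ot B)=p^{(2)}(A\ot A\ot c_{B,B}).
\end{align}
Let $A^{\mathrm{cop}}$ be the coalgebra $(A,c_{A,A}^{-1}\Delta,\eps)$.

\begin{lemma}\label{lem:action}
Let $\delta:X\to B\ot X$ and $\gamma:X\to X\ot A$ be morphisms in $\cC$.
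\begin{enumerate}
\item $\delta$ is a left $B$-coaction if and only if $\delta^\flat$ is a left $A$-action.
\item $c_{X,A}\gamma$ is a left $A$-coaction if and only if $\gamma$ is a right $A^{\mathrm{cop}}$-coaction, if and only if $\gamma^\sharp c_{B,X}$ is a left $B$-action.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the unit and counit axioms correspond by \eqref{pair1} and \eqref{pair2}.

(1) By \eqref{pair2}, $\delta^\flat(A\ot\delta^\flat)=((B\ot\delta)\delta)^{\flat\flat}$ and $\delta^\flat(\mu\ot X)=((\Delta\ot X)\delta)^{\flat\flat}$. Now use non-degeneracy twice.

(2) Let $\rho=\gamma^\sharp$. By naturality of $c$, coassociativity of $c_{X,A}\gamma$ and associativity of $\rho c_{B,X}$ are equivalent to
\[
(\gamma\ot A)\gamma=(X\ot c_{A,A}^{-1}\Delta)\gamma\qquad\text{and}\qquad\rho(\rho\ot B)=\rho(X\ot\mu c_{B,B}^{-1}),
\]
respectively. By \eqref{pair1} and \eqref{adjoint}, the second equation arises from the first by applying $\sharp$ twice.
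\end{proof}

\section{The isomorphism of categories}

Let $(A,B,p)$ be a dual pair in $\cC$. For an object $X$ with morphisms $\delta:X\to B\ot X$ and $\gamma:X\to X\ot A$ we write $\alpha=\delta^\flat$ and $\rho=\gamma^\sharp$, and we form the triples
\[
X_B=(X,\;\rho c_{B,X},\;\delta),\qquad X_A=(X,\;\alpha,\;c_{X,A}\gamma).
\]
By definition, every rational Yetter-Drinfeld module over $B$ is $X_B$ for a unique pair $(\delta,\gamma)$, and similarly over $A$.

\begin{propo}\label{propo:YD}
$X_B\in\YD{B}(\cC)$ if and only if $X_A\in\YD{A}(\cC)$.
\end{propo}

\begin{proof}
By Lemma \ref{lem:action} we only have to compare the two Yetter-Drinfeld conditions. Let $D=\Delta\ot X\ot\Delta$, and define morphisms $A\ot X\ot B\to X$ by
\[
D_u=u_X\big(A\ot\alpha(A\ot\rho)\ot B\big)D,\qquad D_o=\rho(\alpha\ot B)(A\ot o_X\ot B)D.
\]
We show that each condition is equivalent to $D_u=D_o$.

Let $L$ and $L'$ be the left and the right side of \eqref{YDrho} for $X_B$. By \eqref{pair1},
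\begin{align*}
L^\flat&=(p^{(2)}\ot X)(A\ot A\ot B\ot c_{X,B})(A\ot A\ot\delta\rho\ot B)D=D_u,&&\text{(by \eqref{under})}\\
L'^\flat&=(p^{(2)}\ot\rho)(A\ot A\ot c_{B,B\ot X}^{-1}\ot B)(\Delta\ot\delta\ot\Delta)\\
&=(p\ot\rho)(A\ot o_{B\ot X}\ot B)(\Delta\ot\delta\ot\Delta)&&\text{(by \eqref{over})}\\
&=(p\ot\rho)(A\ot\delta o_X\ot B)D=D_o.
\end{align*}
Let $M$ and $M'$ be the left and the right side of \eqref{YDgamma} for $X_A$. By \eqref{pair2},
\begin{align*}
M^\sharp&=(X\ot p^{(2)})(\gamma\alpha\ot A\ot B\ot B)(A\ot c_{A,X}\ot B\ot B)D=D_o,&&\text{(by \eqref{over})}\\
M'^\sharp&=(\alpha\ot p^{(2)})(c_{A\ot X,A}^{-1}\ot A\ot B\ot B)(\Delta\ot\gamma\ot\Delta)\\
&=\alpha u_{A\ot X}(A\ot A\ot\rho\ot B)D&&\text{(by \eqref{under})}\\
&=u_X(A\ot\alpha\ot B)(A\ot A\ot\rho\ot B)D=D_u.
\end{align*}
The claim follows since $\flat$ and $\sharp$ are injective.
\end{proof}

By non-degeneracy, a morphism $X\to Y$ in $\cC$ commutes with $\delta$ if and only if it commutes with $\alpha$, and with $\gamma$ if and only if it commutes with $\rho$. Hence
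\[
\Omega:\YD{B}(\cC)_\rat\to\YD{A}(\cC)_\rat,\qquad \Omega(X_B)=X_A,\quad\Omega(f)=f,
\]
is an isomorphism of categories. From now on we write $X$ for $X_B$.

\begin{lemma}\label{lem:tensor}
Let $X,Y\in\YD{B}(\cC)_\rat$. Then $X\ot Y$ is rational, and
\[
c_{X,Y}:\Omega(X\ot Y)\to\Omega(Y)\ot\Omega(X)
\]
is an isomorphism in $\YD{A}(\cC)$.
\end{lemma}

\begin{proof}
Let $\gamma':Y\ot X\to Y\ot X\ot A$ be the right coaction \eqref{tensorgamma} of $\Omega(Y)\ot\Omega(X)$. By \eqref{pair2} and the two descriptions in \eqref{under},
\begin{align*}
\gamma'^\sharp&=(Y\ot u_X)(\gamma_Y\ot\rho_X\ot B)(Y\ot X\ot\Delta)\\
&=(\rho_Y\ot X)(Y\ot c_{X,B})(Y\ot\rho_X\ot B)(Y\ot X\ot\Delta).
\end{align*}
On the other hand, by \eqref{tensorrho},
\begin{align*}
c_{X,Y}\rho_{X\ot Y}&=(\rho_Y\ot\rho_X)c_{X\ot B,Y\ot B}(X\ot c_{B,Y}^{-1}\ot B)(X\ot Y\ot\Delta)\\
&=(\rho_Y\ot\rho_X)(Y\ot c_{X\ot B,B})(c_{X,Y}\ot\Delta)=\gamma'^\sharp(c_{X,Y}\ot B).
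\end{align*}
Thus $\rho_{X\ot Y}=\big((c_{X,Y}^{-1}\ot A)\gamma'c_{X,Y}\big)^\sharp$. This says that $X\ot Y$ is rational and that $c_{X,Y}$ is $A$-colinear.

By \eqref{pair1} and \eqref{under}, the action of $A$ on $\Omega(X\ot Y)$ is
\begin{align*}
\delta_{X\ot Y}^\flat&=(u_X\ot Y)(A\ot\alpha_X\ot\delta_Y)(\Delta\ot X\ot Y)\\
&=(X\ot\alpha_Y)(c_{X,A}^{-1}\ot Y)(A\ot\alpha_X\ot Y)(\Delta\ot X\ot Y).
\end{align*}
Therefore
\begin{align*}
c_{X,Y}\delta_{X\ot Y}^\flat&=(\alpha_Y\ot X)(A\ot c_{X,Y})(A\ot\alpha_X\ot Y)(\Delta\ot X\ot Y)\\
&=(\alpha_Y\ot\alpha_X)(A\ot c_{A,Y}\ot X)(\Delta\ot c_{X,Y}),
\end{align*}
and $c_{X,Y}$ is $A$-linear.
\end{proof}

\begin{theor}\label{theor:formal}
Let $(A,B,p)$ be a dual pair of bialgebras in a braided monoidal category $\cC$. The rational Yetter-Drinfeld modules over $A$ and over $B$ form monoidal subcategories, and
\[
\Omega:\YD{B}(\cC)_\rat\to\YD{A}(\cC)_\rat
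\]
is an isomorphism of categories. The morphisms
\[
\omega_{X,Y}=(X\ot p\ot Y)(\gamma_X\ot\delta_Y):\Omega(X)\ot\Omega(Y)\to\Omega(X\ot Y)
\]
make $\Omega$ a lax monoidal functor which preserves the prebraidings. The following are equivalent.
\begin{enumerate}
\item All $\omega_{X,Y}$ are invertible.
\item The prebraiding of $\YD{B}(\cC)_\rat$ is invertible.
\item The prebraiding of $\YD{A}(\cC)_\rat$ is invertible.
\end{enumerate}
If they hold, then $(\Omega,\omega)$ is a braided monoidal isomorphism. They hold if $A$ or $B$ is a Hopf algebra with invertible antipode.
\end{theor}

\begin{proof}
The unit object is rational, with $\delta=\eta_B$ and $\gamma=\eta_A$, and $\Omega(I)=I$. By Lemma \ref{lem:tensor} both subcategories are monoidal. Since
\begin{align}\label{omega}
\omega_{X,Y}=(\rho_X\ot Y)(X\ot\delta_Y)=(X\ot\alpha_Y)(\gamma_X\ot Y),
\end{align}
the two prebraidings are
\begin{align}
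c^B_{X,Y}&=(\rho_Y\ot X)c_{B\ot X,Y}(\delta_X\ot Y)=\omega_{Y,X}c_{X,Y},\label{cB}\\
c^A_{\Omega(X),\Omega(Y)}&=(\alpha_Y\ot X)c_{X,A\ot Y}(\gamma_X\ot Y)=c_{X,Y}\omega_{X,Y}.\label{cA}
\end{align}
By \eqref{cA} and Lemma \ref{lem:tensor}, $\omega_{X,Y}$ is a morphism in $\YD{A}(\cC)$. It is natural, and $\omega_{I,X}=\omega_{X,I}=\id_X$. By \eqref{cB} and naturality of $c$,
\begin{align*}
\omega_{X\ot Y,Z}(\omega_{X,Y}\ot Z)&=c^B_{Z,X\ot Y}(Z\ot c^B_{Y,X})\big(c_{Z,X\ot Y}(Z\ot c_{Y,X})\big)^{-1},\\
\omega_{X,Y\ot Z}(X\ot\omega_{Y,Z})&=c^B_{Y\ot Z,X}(c^B_{Z,Y}\ot X)\big(c_{Y\ot Z,X}(c_{Z,Y}\ot X)\big)^{-1}.
\end{align*}
The right-hand sides agree by the braid relations for $c^B$ and $c$. Hence $(\Omega,\omega)$ is lax monoidal. Moreover,
\[
\omega_{Y,X}\,c^A_{\Omega(X),\Omega(Y)}=\omega_{Y,X}c_{X,Y}\omega_{X,Y}=c^B_{X,Y}\,\omega_{X,Y}.
\]
The remaining claims follow from \eqref{cB} and \eqref{cA}.
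\end{proof}

If $p$ has an inverse copairing, then all modules are rational, and for invertible antipodes we are in the situation of \cite{BLS15}.

\section{Invertibility of the monoidal structure}

\begin{defin}
A \emph{locally finite monoidal category} is a cocomplete abelian monoidal category $\cV$ with exact filtered colimits such that
\begin{enumerate}
\item $\ot$ is exact and preserves filtered colimits in each variable,
\item every object is the directed union of its subobjects of finite length,
\item the tensor product of two objects of finite length has finite length.
\end{enumerate}
\end{defin}

Examples are vector spaces, comodules over a coquasi-bialgebra, and the ind-completion of a tensor category in the sense of \cite{EGNO15}. No braiding of $\cV$ is required.

\begin{lemma}\label{lem:finite}
Let $\cV$ be a locally finite monoidal category, $C$ and $D$ coalgebras in $\cV$, $(X,\gamma)$ a right $C$-comodule and $(Y,\delta)$ a left $D$-comodule. For a morphism $g:C\ot D\to I$ let $T=(X\ot g\ot Y)(\gamma\ot\delta)$. If $Z\subseteq X\ot Y$ is a subobject such that $T(Z)\subseteq Z$ and $T|_Z$ is a monomorphism, then $T(Z)=Z$.
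\end{lemma}

\begin{proof}
Let $Y_0\subseteq Y$ have finite length. There is a subobject $Y_1\subseteq Y$ of finite length with $\delta(Y_0)\subseteq D\ot Y_1$; choose a minimal one. Then $Y_0\subseteq Y_1$ by the counit axiom. Let $Y_2=\delta^{-1}(D\ot Y_1)$. By exactness, $D\ot Y_2=(D\ot\delta)^{-1}(D\ot D\ot Y_1)$, and this contains $\delta(Y_0)$ by coassociativity. Hence $\delta(Y_0)\subseteq D\ot(Y_1\cap Y_2)$, and $Y_1\subseteq Y_2$ by minimality. Thus $Y_1$ is a subcomodule.

It follows that $Y$, and likewise $X$, is a directed union of subcomodules of finite length. For such subcomodules $X'$ and $Y'$, the object $Z\cap(X'\ot Y')$ has finite length and is stable under $T$. So $T$ maps it onto itself. The union of these objects is $Z$.
\end{proof}

For the rest of this section let $\cC$ be an abelian braided monoidal category with a faithful exact strong monoidal functor $U$ to a locally finite monoidal category $\cV$. Then $U$ preserves and reflects zero morphisms, monomorphisms, isomorphisms and inclusions between subobjects, and the tensor product of $\cC$ is exact. Hence the conclusion of Lemma \ref{lem:finite} also holds in $\cC$.

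The next lemma is a categorical form of the arguments in \cite{Skr06} and \cite[Prop.\,2.6]{CDX26}.

\begin{lemma}\label{lem:injective}
Let $(A,B,p)$ be a dual pair in $\cC$, where $B$ is a Hopf algebra. Then the antipode $S$ of $B$ is a monomorphism.
\end{lemma}

\begin{proof}
For $f:B\to B$ define an endomorphism of $A\ot B$ by
\[
T_f=\big(A\ot p(A\ot f)\ot B\big)(\Delta\ot\Delta).
\]
By \eqref{pair1}, $T_gT_f=T_{f*g}$, where $*$ is convolution, and $T_{\eta\eps}=\id$. Thus $T_S$ is invertible with inverse $T_{\id}$.

Let $J=\ker S$, and let $\pi:B\to B/J$ be the projection. Since $\Delta S=c_{B,B}(S\ot S)\Delta$, the morphism $(S\ot S)\Delta$ vanishes on $J$. Since $S$ is $\pi$ followed by a monomorphism, $(S\ot\pi)\Delta$ vanishes on $J$ as well. Hence $T_S(A\ot J)\subseteq A\ot J$. By Lemma \ref{lem:finite} equality holds, so $A\ot J$ is stable under $T_{\id}$. Now $p=(\eps\ot\eps)T_{\id}$, and $\eps=\eps S$ vanishes on $J$. Therefore $p$ vanishes on $A\ot J$, and $J=0$ by non-degeneracy.
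\end{proof}

\begin{theor}\label{theor:invertible}
Let $\cC$ be an abelian braided monoidal category which has a faithful exact strong monoidal functor to a locally finite monoidal category. Let $(A,B,p)$ be a dual pair in $\cC$, where $B$ is a Hopf algebra. Then $\YD{B}(\cC)_\rat$ and $\YD{A}(\cC)_\rat$ are braided, and $(\Omega,\omega)$ is a braided monoidal isomorphism.
\end{theor}

\begin{proof}
Let $X,Y\in\YD{B}(\cC)_\rat$, and define $\sigma$ and $\tau$ for $X$ as in Lemma \ref{lem:sigma}.

We first show that $\sigma$ is a monomorphism. If $\sigma f=0$, then $(S^2\ot X)(B\ot\sigma)\delta_Xf=0$ by \eqref{sigma3}. Hence $(B\ot\sigma)\delta_Xf=0$ by Lemma \ref{lem:injective}, and $f=0$ by \eqref{sigma1}.

Let $\omega'=(\tau(X\ot S)\ot Y)(X\ot\delta_Y)$. By \eqref{omega}, coassociativity of $\delta_Y$ and \eqref{sigma2},
\[
\omega'(\sigma\ot Y)\omega_{X,Y}=\big(\tau(\sigma\rho_X\ot S)(X\ot\Delta)\ot Y\big)(X\ot\delta_Y)=\sigma\ot Y.
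\]
Thus $\omega_{X,Y}$ is a monomorphism. By Lemma \ref{lem:action}(2), $\gamma_X$ is a right $A^{\mathrm{cop}}$-coaction. So Lemma \ref{lem:finite} applies with $C=A^{\mathrm{cop}}$, $D=B$, $g=p$ and $Z=X\ot Y$, and $\omega_{X,Y}$ is invertible. The claim now follows from Theorem \ref{theor:formal}.
\end{proof}

\section{The isomorphism for bosonizations}

Now let $\cC=\ydH$. We write $h\cdot x$ and $\delta^H(x)=x\sw{-1}\ot x\sw0$ for the action and the coaction of $H$. The braiding is $c(x\ot y)=x\sw{-1}\cdot y\ot x\sw0$. For $X\in\ydH$ the map $\theta_X(x)=S(x\sw{-1})\cdot x\sw0$ is bijective, with inverse $x\mapsto S^{-2}(x\sw{-1})\cdot x\sw0$. A bilinear form $(\;,\;):P\ot Q\to\fie$ is a morphism in $\ydH$ if and only if
\begin{align}\label{form}
(h\cdot\xi,x)=(\xi,S(h)\cdot x),\qquad S(\xi\sw{-1})(\xi\sw0,x)=x\sw{-1}(\xi,x\sw0)
\end{align}
for all $h\in H$, $\xi\in P$, $x\in Q$.

Let $R$ and $\Rv$ be Hopf algebras in $\ydH$. By a \emph{non-degenerate Hopf pairing} we mean a non-degenerate bilinear form $\langle\;,\;\rangle:\Rv\ot R\to\fie$ which satisfies \eqref{form} and
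\begin{align*}
\langle\xi,xy\rangle&=\langle\xi^{(1)},y\rangle\langle\xi^{(2)},x\rangle,&\langle\xi,1\rangle&=\eps(\xi),\\
\langle\xi\zeta,x\rangle&=\langle\xi,x^{(2)}\rangle\langle\zeta,x^{(1)}\rangle,&\langle1,x\rangle&=\eps(x).
\end{align*}
Then $(\Rv,R,\langle\;,\;\rangle)$ is a dual pair in the sense of Definition \ref{defin:pair}. By \eqref{form}, the composite of the pairing with $c_{R,\Rv}$ is the non-degenerate form $r\ot\xi\mapsto\langle\xi,\theta_R(r)\rangle$.

\begin{defin}\label{defin:rational}
A left $\Rv$-module $M$ is \emph{rational} if for each $m\in M$ there is a finite-dimensional subspace $E\subseteq R$ such that $\xi m=0$ whenever $\langle\xi,E\rangle=0$. A left $R$-module $M$ is \emph{rational} if for each $m\in M$ there is a finite-dimensional subspace $E'\subseteq\Rv$ such that $rm=0$ whenever $\langle E',\theta_R(r)\rangle=0$.
\end{defin}

Suppose that $\Rv$ is a union of finite-dimensional subobjects. Then $E'$ may be taken to be a subobject. Its orthogonal space is a subobject of $R$, hence stable under $\theta_R^{\pm1}$. So in this case $\theta_R$ can be omitted, and we recover \cite[Def.\,2.2]{HS13}.

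The next lemma and \eqref{reverse} show that Definitions \ref{defin:pair} and \ref{defin:rational} agree for modules in $\ydH$.

\begin{lemma}\label{lem:rational}
Let $(\;,\;):P\ot Q\to\fie$ be a non-degenerate form satisfying \eqref{form}, and let $P\ot M\to M$, $\xi\ot m\mapsto\xi m$, be a morphism in $\ydH$. The following are equivalent.
\begin{enumerate}
\item For each $m\in M$ there is a finite-dimensional subspace $E\subseteq Q$ such that $\xi m=0$ whenever $(\xi,E)=0$.
\item There is a morphism $d:M\to Q\ot M$, $m\mapsto m'\ot m''$, in $\ydH$ with $\xi m=(\xi,m')m''$ for all $\xi$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (2) implies (1). Assume (1). For finite-dimensional $E$ the map $P\to E^*$ is surjective. Hence there is a unique linear map $d$ with $\xi m=(\xi,m')m''$; see \cite[Lemma\,2.1]{HS13}. By \eqref{form} and since $P\ot M\to M$ is linear and colinear,
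\begin{align*}
\xi(h\cdot m)&=h\sw2\cdot\big((S^{-1}(h\sw1)\cdot\xi)m\big)=(\xi,h\sw1\cdot m')\,h\sw2\cdot m'',\\
m\sw{-1}\ot\xi m\sw0&=S(\xi\sw{-1})(\xi\sw0m)\sw{-1}\ot(\xi\sw0m)\sw0=m'\sw{-1}m''\sw{-1}\ot(\xi,m'\sw0)m''\sw0
\end{align*}
for all $\xi\in P$. By non-degeneracy, $d$ is $H$-linear and $H$-colinear.
\end{proof}

The following identification is well known \cite[Prop.\,4.2.3]{Bes97}. We recall why it does not depend on the antipode of $R$ being bijective.

\begin{lemma}\label{lem:boson}
For any Hopf algebra $R$ in $\ydH$ there is a strict isomorphism $\YD{R\#H}\cong\YD{R}(\ydH)$ of prebraided monoidal categories which preserves the underlying vector spaces.
\end{lemma}

\begin{proof}
An $R\#H$-module is an $H$-module with an $H$-linear action of $R$. An $R\#H$-comodule is an $H$-comodule with an $H$-colinear coaction $\delta^R$ of $R$; the full coaction is $(R\ot\delta^H)\delta^R:m\mapsto m\swe{-1}\ot m\swe0$. The elements $a\in R\#H$ with
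\[
(a\sw1m)\swe{-1}a\sw2\ot(a\sw1m)\swe0=a\sw1m\swe{-1}\ot a\sw2m\swe0\quad\text{for all }m\in M
\]
form a subalgebra. For $a\in H$ the equation says that $M\in\ydH$ and that $\delta^R$ is $H$-linear \cite[Lemma\,5.3]{HS13}. For $a\in R$, its image under the projection $R\#H\to H$ says that the action of $R$ is $H$-colinear. Granted this, its two sides are the images of the two sides of \eqref{YD} under the injective map $R\ot\delta^H$. The tensor products and the prebraidings agree by the definition of $R\#H$.
\end{proof}

\begin{theor}\label{theor:main}
Let $R$ and $\Rv$ be Hopf algebras in $\ydH$ with a non-degenerate Hopf pairing $\langle\;,\;\rangle:\Rv\ot R\to\fie$. Then the categories of Yetter-Drinfeld modules over $R\#H$ and over $\Rv\#H$ which are rational over $R$ and over $\Rv$, respectively, are braided monoidal, and the following formulas define a braided monoidal isomorphism
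\[
(\Omega,\omega):\YD{R\#H}_\rat\to\YD{\Rv\#H}_\rat.
\]

Let $M\in\YD{R\#H}_\rat$ have $R$-coaction $m\mapsto m\sws{-1}\ot m\sws0$, and let $d:M\to\Rv\ot M$, $m\mapsto m'\ot m''$, be determined by $rm=\langle m',\theta_R(r)\rangle m''$ for all $r\in R$. Then $\Omega(M)=M$ in $\ydH$, with action and coaction of $\Rv$ given by
\[
\xi m=\langle\xi,m\sws{-1}\rangle m\sws0,\qquad\delta^{\Rv}=c_{M,\Rv}\,c_{\Rv,M}\,d.
\]
On morphisms $\Omega$ is the identity, and
\[
\omega_{M,N}(m\ot n)=(n\sws{-1})\sw0\big(S^{-1}((n\sws{-1})\sw{-1})\cdot m\big)\ot n\sws0.
\]
\end{theor}

\begin{proof}
The forgetful functor from $\ydH$ to vector spaces is faithful, exact and monoidal. Apply Theorem \ref{theor:invertible} with $A=\Rv$ and $B=R$, and use Lemmas \ref{lem:rational} and \ref{lem:boson}. By \eqref{reverse}, $\gamma=c_{\Rv,M}d$, which gives the formula for $\delta^{\Rv}$. The formula for $\omega$ is \eqref{omega}, since $c_{R,M}^{-1}(m\ot r)=r\sw0\ot S^{-1}(r\sw{-1})\cdot m$.
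\end{proof}

Under the hypotheses (a)--(d) of the introduction, this is the functor of \cite[Thm.\,7.1]{HS13}.

\section{Examples and limits of the isomorphism}

\begin{examp}\label{exa:antipode}
We construct a dual pair in which neither antipode is bijective. Let $H=\fie$ have characteristic $0$. Let $F$ be Takeuchi's free Hopf algebra \cite{Tak71} on the $2\times2$ matrix coalgebra. It is generated by the entries of $2\times2$ matrices $u_m$, $m\ge0$, with relations $u_m^{-1}=u_{m+1}^t$, and $\Delta((u_0)_{ij})=\sum_k(u_0)_{ik}\ot(u_0)_{kj}$. Thus a two-dimensional representation of $F$ is a sequence of invertible elements $U_m\in M_2(\fie)\ot M_2(\fie)$ with $U_{m+1}=(U_m^{-1})^t$, where $t$ transposes the first factor.

Let $P=\sum e_{ij}\ot e_{ji}$ and $E=P^t$. Then $P^2=1$ and $E^2=2E$, so
\[
(P-z)(P+z)=1-z^2,\qquad(E+z)(E-z-2)=-z(z+2).
\]
Starting from $U_0=P-2$ we get a representation in which $U_{2m}$ and $U_{2m+1}$ are non-zero multiples of $P-(2m+2)$ and $E+(2m+2)$. The element $U_0^t=E-2$ is singular.

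Let $\Rv$ be the finite dual $F^\circ$ with opposite product and coproduct, and $R=F/(F^\circ)^\perp$. Evaluation is a non-degenerate Hopf pairing. Over a Hopf algebra with bijective antipode, the transpose of a multiplicative matrix $u$ has the inverse $S^{-1}(u)^t$. Since our representation factors through $R$, the antipode of $R$ is not bijective. The coefficients of the representation form a multiplicative matrix over $F^\circ$, and evaluation at $u_0$ is an algebra map which sends its transpose to $E-2$. Hence the antipode of $\Rv$ is not bijective either.
\end{examp}

\begin{remar}
(1) Rationality cannot be dropped from Theorem \ref{theor:main}. In characteristic $0$ let $H=\fie$, $R=\fie[g^{\pm1}]$ and $\Rv=\fie[x]$, with $g$ group-like, $x$ primitive and $\langle x^m,g^n\rangle=n^m$. In a non-zero Yetter-Drinfeld module over $\fie[x]$ the coinvariants form a non-zero subobject. So $c_{X,X}^2=\id$ for every simple $X$. Over $R$ there is a one-dimensional $X$ with $c_{X,X}=2$. Hence $\YD{R}$ and $\YD{\Rv}$ are not braided equivalent.

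(2) Theorem \ref{theor:invertible} fails for bialgebras. Let $B$ be the bialgebra of the multiplicative monoid $\{1,z\}$ with $z^2=z$, and let $A=B^*$. The one-dimensional module of degree $z$ on which $z$ acts by $0$ is a rational Yetter-Drinfeld module with prebraiding $0$.
\end{remar}

We now show that Theorem \ref{theor:invertible} does not extend to all braided categories. The idea is that the $R$-matrix of $GL_N$ is bounded uniformly in $N$ on the pairs of comodules needed for the structure maps, while one of the inverses is not.

\begin{theor}\label{theor:counter}
There are a $\mathbb Q(q)$-linear symmetric monoidal category $\cC$, a dual pair $(A,B,p)$ of Hopf algebras in $\cC$, and $X,Y\in\YD{B}(\cC)_\rat$ such that $\omega_{X,Y}$ is not invertible. In particular, the prebraidings of $\YD{A}(\cC)_\rat$ and $\YD{B}(\cC)_\rat$ are not braidings.
\end{theor}

\begin{proof}
\emph{The category.} Let $\fie=\mathbb Q(q)$, and let $\cO\subseteq\fie$ be the ring of rational functions which are regular at $q=\infty$. An object of $\cC$ is a sequence $(V_N)_{N\ge2}$ of vector spaces with $\cO$-submodules $V_N^d\subseteq V_N$, $d\ge0$, such that $qV_N^d\subseteq V_N^{d+1}$. A morphism $V\to W$ is a sequence of linear maps $f_N$ which is \emph{bounded}: for each $d$ there is an $e$ with $f_N(V_N^d)\subseteq W_N^e$ for all $N$. Let $(V\ot W)_N=V_N\ot W_N$, and let $(V\ot W)_N^d$ be spanned by the $v\ot w$ with $v\in V_N^d$, $w\in W_N^d$. Let $I_N=\fie$ and $I_N^d=q^d\cO$. The associativity, unit and flip isomorphisms are bounded, as are their inverses. So $\cC$ is symmetric monoidal. Equations between morphisms can be checked for each $N$, and a pairing is non-degenerate in $\cC$ if all its components are.

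\emph{The components.} Let $L$ be the quantized coordinate Hopf algebra of $GL_N$, with multiplicative matrix $(t_{ij})$. We use the following facts \cite[Sects.\,9.2, 10.1]{KS97}. The antipode is bijective and $S^2(t_{ij})=q^{2(i-j)}t_{ij}$. There is a bilinear form $r$ on $L$ with $r(1,a)=r(a,1)=\eps(a)$ and
\begin{gather*}
r(aa',b)=r(a,b\sw1)r(a',b\sw2),\qquad r(a,bb')=r(a\sw1,b')r(a\sw2,b),\\
r(a\sw1,b\sw1)a\sw2b\sw2=b\sw1a\sw1r(a\sw2,b\sw2),\qquad r(Sa,Sb)=r(a,b).
\end{gather*}
Its convolution inverse is $r(S\ot\id)$. Finally,
\[
r(t_{ij},t_{kl})=q^{\delta_{ik}}\delta_{ij}\delta_{kl}+(q-q^{-1})\delta_{il}\delta_{jk}[k<l],
\]
where $[k<l]$ is $1$ if $k<l$ and $0$ otherwise, and $r(St_{ij},t_{kl})=r(t_{ij},S^{-1}t_{kl})$ is given by the same formula with $q^{-1}$ in place of $q$. Both values lie in $q\cO$ and vanish for $k>l$. Applying $S^2$ to $t_{kl}$ multiplies them by $q^{2(k-l)}$, which lies in $\cO$ for $k\le l$. Hence
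\begin{align}\label{bound}
r(S^mt_{ij},S^nt_{kl})=r(t_{ij},S^{n-m}t_{kl})\in q\cO\qquad\text{for all }m\le1,\ n\ge0.
\end{align}

Let $A_N$ be $L^{\mathrm{op}}$ modulo the left radical of $r$, and let $B_N$ be $L$ modulo the right radical. These are Hopf algebras with antipodes induced by $S^{-1}$ and $S$, and $r$ induces a non-degenerate Hopf pairing $p_N$. Every left $L$-comodule is a rational Yetter-Drinfeld module over $B_N$, with
\[
\delta(x)=x\sw{-1}\ot x\sw0,\qquad\gamma(x)=x\sw0\ot x\sw{-1},\qquad bx=r(x\sw{-1},b)x\sw0.
\]
Indeed, \eqref{YD} follows from the commutation rule for $r$. Let $X_N$ and $Y_N$ be the comodules with bases $(x_j)_{1\le j\le N}$ and $(y_k)_{1\le k\le N}$ and coactions
\[
x_j\mapsto\sum_iS(t_{ij})\ot x_i,\qquad y_k\mapsto\sum_lt_{kl}\ot y_l.
\]

\emph{Boundedness.} Call the images of the $S^mt_{ij}$, $m\le1$, the generators of $A_N$, and the images of the $S^nt_{kl}$, $n\ge0$, the generators of $B_N$. Let $A_N^d$ and $B_N^d$ be spanned over $\cO$ by $q^d$ times the products of at most $d$ generators. Let $X_N^d=\sum_jq^d\cO x_j$ and $Y_N^d=\sum_kq^d\cO y_k$. The antipodes map generators to generators, and the coproduct of a generator is a sum of tensor products of generators. The coefficients of $X_N$ and $Y_N$ are generators of both algebras. Hence the Hopf algebra structure maps, $\delta$ and $\gamma$ are bounded. The value of $p_N$ on products of $e\ge1$ and $e'\ge1$ generators is a sum of products of $ee'$ values as in \eqref{bound}. So $p_N((A\ot B)_N^d)\subseteq q^{2d+d^2}\cO$, and $p$ is bounded. Thus $(A,B,p)$ is a dual pair of Hopf algebras in $\cC$, and $X,Y\in\YD{B}(\cC)_\rat$.

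\emph{The inverse.} The $N$-th component of $\omega_{X,Y}$ is $x\ot y\mapsto r(x\sw{-1},y\sw{-1})x\sw0\ot y\sw0$. Its inverse maps $x_1\ot y_1\in(X\ot Y)_N^0$ to $\sum_{i,l}r(S^2t_{i1},t_{1l})\,x_i\ot y_l$. The coefficient of $x_N\ot y_N$ is
\[
r(S^2t_{N1},t_{1N})=q^{2N-2}(q-q^{-1}).
\]
There is no $e$ such that this lies in $q^{2e}\cO$ for all $N$. Hence $\omega_{X,Y}$ has no inverse in $\cC$. The last claim follows from Theorem \ref{theor:formal}.
\end{proof}

The category in this proof is not abelian, since $\omega_{X,Y}$ is both a monomorphism and an epimorphism. We do not know whether the finiteness assumption in Theorem \ref{theor:invertible} can be omitted for abelian categories with exact tensor product.

\section{An application to Nichols algebras}

Let $N,\Nv\in\ydH$, and let $\Nv\ot N\to\fie$ be a non-degenerate form satisfying \eqref{form}. The iterated form on $(\Nv)^{\ot n}\ot N^{\ot n}$ is non-degenerate, and the two quantum symmetrizers are adjoint with respect to it by \eqref{adjoint}. Inserting a symmetrizer gives the usual Hopf pairing of the tensor algebras, whose radicals are therefore the kernels of the symmetrizers. So we obtain a non-degenerate Hopf pairing $\NA(\Nv)\ot\NA(N)\to\fie$ of the Nichols algebras, in which components of different degrees are orthogonal. For finite-dimensional $N$ this is \cite[Prop.\,1.10]{AHS10}.

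Let $A$ be a Nichols algebra in $\ydH$ and $X$ a Yetter-Drinfeld module over $A$. We write $X^{\co}=\{x\mid\delta(x)=1\ot x\}$. Since $A$ is connected, every non-zero subcomodule of $X$ meets $X^{\co}$. Let $V\subseteq X^{\co}$ be a subobject in $\ydH$. The $A\#H$-coaction maps $av$ to $a\sw1v\sw{-1}S(a\sw3)\ot a\sw2v\sw0$ for $a\in A$, $v\in V$. Hence
\begin{align}\label{generated}
\delta(A(n)V)\subseteq\sum_{i=0}^nA(i)\ot A(n-i)V,
\end{align}
and $AV$ is a Yetter-Drinfeld submodule of $X$.

\begin{lemma}\label{lem:Nichols}
Let $A=\NA(\Nv)$, $X\in\YD{A}(\ydH)$, $V=X^{\co}$ and $Q=\NA(X)\#A$.
\begin{enumerate}
\item The space of primitive elements of $Q$ is $V\oplus\Nv$.
\item The identity of $V\oplus\Nv$ extends to a Hopf algebra isomorphism $Q\cong\NA(V\oplus\Nv)$ if and only if $X=AV$ and $V\cap\Nv X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Grade $Q$ by the degree in $\NA(X)$. The primitive elements of degree $0$ form $\Nv$. Let $y$ be primitive of positive degree. Applying the projection $Q\to A$ to the second and to the first factor of $\Delta(y)$ shows that $y\in\NA(X)$ and that $y$ is coinvariant. Moreover, $y$ is primitive in $\NA(X)$, so $y\in V$. Conversely, $\Delta(x)=x\ot1+\delta(x)$ for $x\in X$, so the elements of $V$ are primitive.

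(2) Suppose that the isomorphism exists. For the grading in (1), the subalgebra generated by $V$ and $\Nv$ has $AV\ot A$ as its component of degree one. Hence $X=AV$. The action of $\Nv$ on $X$ is the braided commutator in $Q$. So $A(n)V$ has degree $n+1$ in $\NA(V\oplus\Nv)$, and $V\cap\Nv X=0$.

Conversely, assume the two conditions. Then $X=V\oplus\Nv X$; let $e:X\to V$ be the projection. The map $(A\ot e)\delta:X\to A\ot V$ is $A$-colinear and injective on $X^{\co}$, hence injective. By \eqref{generated} it maps $A(n)V$ into $A(n)\ot V$. Therefore $X=\bigoplus_{n\ge0}A(n)V$, and $X$ is a graded Yetter-Drinfeld module with $A(n)V$ in degree $n+1$. This grading extends to $\NA(X)$ and to $Q$ by \cite[Lemma\,8.4]{HS13}. Now $Q$ is a connected graded Hopf algebra generated by $Q(1)=V\oplus\Nv$. By (1) it is the Nichols algebra of $Q(1)$.
\end{proof}

Let $M\in\ydH$ be arbitrary, and put
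\[
K=\NA(M\oplus N)^{\co\,\NA(N)},\qquad W=(\ad\NA(N))(M)=\bigoplus_{n\ge0}(\ad N)^n(M).
\]
By \cite[Lemma\,8.5(1), Prop.\,8.6]{HS13}, $W$ is a graded Yetter-Drinfeld module over $\NA(N)$, and $K\cong\NA(W)$ as Hopf algebras in $\YD{\NA(N)\#H}$. We let $\Omega$ be the functor of Theorem \ref{theor:main} for $R=\NA(N)$ and $\Rv=\NA(\Nv)$.

\begin{theor}\label{theor:Nichols}
Assume that $W$ is rational, and let $V=\{w\in W\mid(\ad N)(w)=0\}$. Then $K$ is rational, and $Q=\Omega(K)\#\NA(\Nv)$ is a Hopf algebra in $\ydH$ whose space of primitive elements is $V\oplus\Nv$.
\begin{enumerate}
\item The identity of $V\oplus\Nv$ extends to an isomorphism $Q\cong\NA(V\oplus\Nv)$ if and only if $W=\NA(\Nv)V$ and $V\cap\Nv W=0$ in $\Omega(W)$.
\item Let $M=\bigoplus_iM_i$ be a direct sum of irreducible objects of arbitrary dimension. Then the conditions in \textup{(1)} hold. For each $i$ there is a largest $m_i$ such that $V_i=(\ad N)^{m_i}(M_i)\ne0$. The objects $V_i$ are irreducible, and $V=\bigoplus_iV_i$.
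\end{enumerate}
\end{theor}

\begin{proof}
Rationality passes to tensor products by Lemma \ref{lem:tensor}, and to direct sums, submodules and quotients by Definition \ref{defin:rational}. Hence $K\cong\NA(W)$ is rational. By Theorem \ref{theor:main}, $\Omega(K)$ is a graded Hopf algebra with product $\mu\omega$ and coproduct $\omega^{-1}\Delta$. It is generated in degree one and has the same primitive elements as $K$. Thus $\Omega(K)\cong\NA(\Omega(W))$, as in \cite[Cor.\,8.2]{HS13}. An element $w\in W$ lies in $V$ if and only if $d(w)=1\ot w$, with $d$ as in Theorem \ref{theor:main}. So $V=\Omega(W)^{\co}$. Now Lemma \ref{lem:Nichols} gives the primitive elements of $Q$ and proves (1).

(2) Let $W_i=(\ad\NA(N))(M_i)$, with components $W_i(n)=(\ad N)^n(M_i)$. Then $W=\bigoplus_iW_i$, since $\NA(M\oplus N)$ is graded by the degrees in the $M_i$. Lemma \ref{lem:Nichols}(1), applied to $\NA(M\oplus N)\cong\NA(W)\#\NA(N)$, shows that $W^{\co}=M$. Hence every non-zero Yetter-Drinfeld submodule of $W_i$ contains $M_i$. Thus $W_i$ is irreducible, and so is $\Omega(W_i)$.

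The subobject $V\cap W_i=\Omega(W_i)^{\co}$ is non-zero and graded. Let $V'\ne0$ be a subobject in $\ydH$ of one of its components $V\cap W_i(m)$. By \eqref{generated} and irreducibility, $W_i=\NA(\Nv)V'$. The action of $\Nv$ lowers the degree by one. Therefore $m$ is the top degree $m_i$ of $W_i$, and $V'=W_i(m_i)$. It follows that $V\cap W_i=V_i$ is irreducible, $W_i=\NA(\Nv)V_i$, and $V_i\cap\Nv W_i=0$.
\end{proof}

\begin{examp}\label{exa:wreath}
Let $M_0,N_0$ be finite-dimensional irreducible Yetter-Drinfeld modules over a group $G_0$, both with non-trivial coaction, such that $W_0=(\ad\NA(N_0))(M_0)$ is finite-dimensional. Let $H$ be the group algebra of $G_0^{(\mathbb Z)}\rtimes\mathbb Z$. Let $M$, $N$ and $\Nv$ be the direct sums of the $\mathbb Z$-translates of $M_0$, $N_0$ and $N_0^*$. They are irreducible and infinite-dimensional, so $\NA(N)$ does not satisfy (a). Different translates braid by the flip. Hence $W$ is the direct sum of the translates of $W_0$, it is rational, and Theorem \ref{theor:Nichols}(2) applies.
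\end{examp}

\begin{examp}
The conditions in Theorem \ref{theor:Nichols}(1) can fail. Let $H=\fie[g^{\pm1}]$, let $N=\fie x$ have degree $g$ with $g\cdot x=-x$, and let $\Nv=N^*$. Let $M=\fie m_1\oplus\fie m_2$ have trivial coaction, with $g\cdot m_1=m_1$ and $g\cdot m_2=m_1+m_2$. Then $\NA(N)=\fie[x]/(x^2)$, so all modules are rational. For $m\in M$,
\[
\delta\big((\ad x)(m)\big)=1\ot(\ad x)(m)+x\ot(m-g\cdot m).
\]
Since $W^{\co}=M$, we get $(\ad x)(m_1)=0$, while $w=(\ad x)(m_2)\ne0$. Thus $W$ has the basis $m_1,m_2,w$, and $V=\fie m_1\oplus\fie w$, $\Nv W=\fie m_1$. Both conditions fail. As $m_2\notin\NA(\Nv)V$, the Hopf algebra $\Omega(K)\#\NA(\Nv)$ is not generated by its primitive elements, and so it is not a Nichols algebra.
\end{examp}

\end{document}
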